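\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\BPG}{BP^{((G))}}
\newcommand{\HZ}{H\underline{\Z}}
\newcommand{\HF}{H\underline{\F}_2}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[$MU$-homology of connective higher real $K$-theories]{A counting argument for the $MU$-homology of connective higher real $K$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrick and Hill determined when the $MU$-homology of $\BPG\ip{m}^G$ is even and torsion free. We give a short proof of their theorem in which no nonzero differential is computed. For $|G|>2$, it is enough to bound the order of $\pi_1$. For $G=C_2$, complex conjugation permutes a set of polynomial generators of $BP_*BP\ip{m}$, and the theorem follows by counting in the isotropy separation sequence. The argument also describes $BP_*tmf_0(3)$ as a subring of $BP_*tmf_1(3)$.
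\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nontrivial cyclic $2$-group. The $G$-spectra $\BPG\ip{m}$ are quotients of the norm of the Real Brown--Peterson spectrum $BP_\R$ \cite{HHR,BHSZ}. Their fixed points serve as connective models for the Hopkins--Miller theories $EO_n(G)$ at height $n=m|G|/2$. When $G=C_2$ they are written $BP_\R\ip{m}$, and for $m=0,1,2$ the fixed points give $H\Z$, $ko$, and $tmf_0(3)$, the last by work of Hill--Meier \cite{HM}.

The Adams--Novikov spectral sequence of such a spectrum starts from its $MU$-homology, which one would like to be even and torsion free. Carrick and Hill showed that this rarely happens.

\begin{theorem}[{Carrick--Hill \cite[Theorem 1.1]{CH}}]\label{thm:main}
The following hold $2$-locally.
\begin{enumerate}
\item If $|G|>2$ and $m>0$, then $MU_1(\BPG\ip{m}^G)$ contains nonzero torsion.
\item If $m\le2$, then $MU_*(BP_\R\ip{m}^{C_2})$ is torsion free and vanishes in odd degrees.
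\item If $m>2$, then $MU_9(BP_\R\ip{m}^{C_2})$ contains nonzero torsion.
\end{enumerate}
\end{theorem}

Their proof runs a $BP$-based slice spectral sequence. For $G=C_2$, it determines the differentials $d_3$ and $d_7$ using the slice differentials theorem of Hill--Hopkins--Ravenel \cite{HHR} and the differentials in the homological slice spectral sequence of Carrick--Hill--Ravenel \cite[Theorem 1.7]{CHR}. For $|G|>2$, it rules out a $d_5$ using the detection of $\eta$ \cite{LSWX} and the multiplicative structure of the low slices \cite{Hill}.

We prove Theorem \ref{thm:main} without these inputs, by comparing orders of finite groups. For (1), the group $MU_1$ is the quotient of $\pi_1$ by $\eta$, and $\pi_1$ has at least four elements. For (2) and (3), the main observation is that $BP_*BP\ip{m}$ has polynomial generators
\[x_1,\gamma x_1,\ \ldots,\ x_m,\gamma x_m,\ x_{m+1},x_{m+2},\ldots\]
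which are permuted by complex conjugation $\gamma$. The $BP$-homology of the homotopy orbits can be read off from this, and the odd $BP$-homology of the fixed points is then the cokernel of a map between finite groups of known order. For $m>2$ and in degree $9$, the source has order $4$ and the target has order $8$. For $m\le2$, an upper bound on the kernel forces the map to be onto.

The same argument shows that $MU_*(BP_\R\ip{m}^{C_2})$ has no torsion in even degrees for any $m$. At height $2$ it gives the following, where the $\zeta_i$ are the conjugate Milnor generators.

\begin{theorem}\label{thm:tmf}
Restriction identifies the comodule algebra $BP_*tmf_0(3)$ with the ring of those $C_2$-invariant classes in $BP_*tmf_1(3)$ whose image in $BP_*H\F_2=\F_2[\zeta_1^2,\zeta_2^2,\ldots]$ lies in $\F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4^2,\ldots]$.
\end{theorem}

Carrick and Hill also prove that this restriction is injective, and they give explicit generators and coaction formulas over the Weierstrass Hopf algebroid \cite[Theorem 1.2]{CH}. We do not rederive those formulas.

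\begin{remark}
Several ingredients have precedents. The low slices used in Section \ref{sec:large} are those studied in \cite{Hill} and \cite[Section 3]{CH}. Isotropy separation, in the form of the Tate square, was applied to the mod $2$ homology of $BP_\R^{C_2}$ by Carrick--Hill--Ravenel, who build on and correct formulas of Hu--Kriz; see \cite[Proposition 1.2]{CHR}. Our Proposition \ref{prop:steenrod} amounts to one inclusion of \cite[Theorem 1.5]{CHR}, and the map $\beta$ in its proof is identified with the total Steenrod square in \cite[Theorem 1.3]{CHR}. We need much less than these theorems and prove it directly. Lemma \ref{lem:permutation} is analogous to the choice of generators for $MU^{((G))}$ in \cite[Section 5]{HHR}, for a different action, and its case $m=1$ is implicit in the description of $BP_*ko$ in \cite[Section 4.1]{CH}.
\end{remark}

\subsection*{Summary}
Section \ref{sec:background} states the standard facts that we use. Section \ref{sec:large} proves part (1) of Theorem \ref{thm:main}, and Section \ref{sec:C2} proves parts (2) and (3). Theorem \ref{thm:tmf} is deduced in Section \ref{sec:tmf}.

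Everything is localized at $2$, and $\Z$ means $\Z_{(2)}$. Since $MU$ is then a wedge of $BP$ and even suspensions of $BP$, it suffices to prove Theorem \ref{thm:main} with $BP$ in place of $MU$. We write $H=H\F_2$, and $\cA_*=H_*H$ for the dual of the Steenrod algebra $\cA$, with Milnor generators $\xi_i$. The map $BP\to H$ identifies $BP_*H$ with the subring $\F_2[\zeta_1^2,\zeta_2^2,\ldots]$ of squares in $\cA_*$. A spectrum is $k$-connective if its homotopy vanishes below degree $k$.

\section{Slices and geometric fixed points}\label{sec:background}

Let $\gamma$ be a generator of $G$, and let $\rho_L$ be the regular representation of a subgroup $L$. The underlying homotopy of $\BPG=N_{C_2}^GBP_\R$ is polynomial on classes $\gamma^j\overline r_i$, for $i\ge1$ and $0\le j<|G|/2$, where $\overline r_i$ comes from $\pi^{C_2}_{(2^i-1)\rho_{C_2}}\BPG$. By definition,
\[\BPG\ip{m}=\BPG/(G\cdot\overline r_{m+1},G\cdot\overline r_{m+2},\ldots).\]
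The choice of such generators will not matter. Up to sign, $G$ permutes the monomials in these classes and $C_2$ fixes each of them. We use the slice theorem in the following form.

\begin{theorem}[{\cite[Theorem 6.1]{HHR}, \cite[Theorem A]{BHLSZ}}]\label{thm:slice}
The slice associated graded of $\BPG\ip{m}$ is a wedge indexed by the $G$-orbits of monomials, taken up to sign, in the $\gamma^j\overline r_i$ with $i\le m$. An orbit with stabilizer $L$ and underlying degree $t=k|L|$ contributes the summand
\[G_+\otimes_L S^{k\rho_L}\otimes\HZ\]
to the $t$-slice.
\end{theorem}

The slice spectral sequence starts from the groups $\pi_j^G$ of the $t$-slices and converges strongly to $\pi_j(\BPG\ip{m}^G)$ \cite[Section 4]{HHR}. Its differentials lower the stem $j$ by one and strictly raise $t$.

\subsection{The case $G=C_2$}
Here we write $\overline v_i=\overline r_i$ and
\[X_m=BP_\R\ip{m},\qquad Y_m=X_m^{C_2}.\]
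As usual, the quotients are formed in $MU_\R$-modules, and $\overline v_i$ is viewed in $MU_\R$ through the Real Quillen splitting. Every $C_2$-spectrum $X$ has a natural isotropy separation sequence
\begin{equation}\label{eq:isotropy}
X_{hC_2}\to X^{C_2}\to\Phi X,
\end{equation}
where the geometric fixed point functor $\Phi$ is symmetric monoidal and preserves colimits. We recall the following from Hu--Kriz \cite{HK}.
\begin{itemize}
\item $BP_\R$ is a homotopy commutative ring with underlying spectrum $BP$. The class $\overline v_i$ restricts to a polynomial generator $v_i$, and $\gamma v_i=-v_i$.
\item $X_0\simeq\HZ$, and $BP_\R\to\HZ$ is a ring map.
\item $\Phi BP_\R\simeq H$, and $\pi_*\Phi\HF=\F_2[\theta]$ with $|\theta|=1$.
\end{itemize}

\begin{lemma}\label{lem:geometric}
For every $m\ge0$:
\begin{enumerate}
\item $\Phi X_m\simeq\bigvee_{k\ge0}\Sigma^{2^{m+1}k}H$.
\item The map $\Phi X_m\to\Phi\HF$ is the inclusion of a wedge summand.
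\item The cofiber of $BP_\R^{C_2}\to Y_m$ is $2^{m+1}$-connective.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\overline v_0=2$ and $X_{-1}=X_0/2=\HF$. For all $j\ge0$, the class $\Phi\overline v_j\in\pi_{2^j-1}H$ is zero. Coning it off therefore has the effect of smashing with $S^0\vee S^{2^j}$, and so
\[\Phi X_m\simeq H\otimes\bigotimes_{j>m}(S^0\vee S^{2^j})\qquad(m\ge-1),\]
with the quotient maps inducing the evident inclusions. This gives (1) and (2). It also shows that the cofiber of $BP_\R\to X_m$ has $2^{m+1}$-connective geometric fixed points. The underlying spectrum of this cofiber is $(2^{m+2}-1)$-connective, so (3) follows from \eqref{eq:isotropy}.
\end{proof}

Taking $m=0$ in (3) shows that $BP_\R^{C_2}$ is connective with $\pi_0=\Z$.

\section{Odd classes for $|G|>2$}\label{sec:large}

Throughout this section, $|G|>2$, $m>0$, and $Y=\BPG\ip{m}^G$.

\begin{lemma}\label{lem:pi1}
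The spectrum $Y$ is connective, $\pi_0Y=\Z$, and $\pi_1Y$ is finite of order at least $4$.
\end{lemma}
\begin{proof}
The monomial $1$ contributes a single $\Z$ to the slice spectral sequence, in stem $0$ and with $t=0$. Any other orbit in Theorem \ref{thm:slice} has $k\ge1$ and $L\supseteq C_2$, and its contribution to stem $j$ is the Bredon homology group
\[\widetilde H^L_{j-k}\big(S^{k(\rho_L-1)};\underline\Z\big).\]
The sphere $S^{k(\rho_L-1)}$ has an $L$-CW structure whose $1$-skeleton is the sign sphere of $L$. Its reduced Bredon chain complex thus begins $\Z\xleftarrow{2}\Z$. The contribution is therefore zero for $j<k$, is $\Z/2$ for $j=k$, and is zero for $j=k+1$.

It follows that there is nothing in negative stems and nothing else in stem $0$. Stem $1$ has one $\Z/2$ for each of the finitely many orbits with $k=1$. Stem $2$ comes from the orbits with $k=2$, and these have $t=2|L|\ge4$.

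The monomials $\overline r_1$ and $\overline r_1\cdot\gamma^{|G|/4}\overline r_1$ have stabilizers $C_2$ and $C_4$, so they give copies of $\Z/2$ in stem $1$ with $t=2$ and $t=4$. Neither supports a differential, since stem $0$ vanishes for $t>0$. Neither is hit, since stem $2$ vanishes for $t<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The $3$-skeleton of $BP$ is the cone $C\eta$. Since $Y$ is connective,
\[BP_1Y=\pi_1(C\eta\otimes Y)=\pi_1Y/(\eta\cdot\pi_0Y).\]
The subgroup $\eta\cdot\pi_0Y$ has order at most $2$, so $BP_1Y$ is finite and nonzero by Lemma \ref{lem:pi1}.
\end{proof}

\section{The $BP$-homology of $BP_\R\ip{m}^{C_2}$}\label{sec:C2}

By Lemma \ref{lem:geometric}(1), $BP_*\Phi X_m$ is concentrated in even degrees. The long exact sequence of \eqref{eq:isotropy} therefore breaks into pieces
\begin{equation}\label{eq:five}
\begin{split}
0\to BP_{2k}\big((X_m)_{hC_2}\big)&\to BP_{2k}Y_m\to BP_{2k}\Phi X_m\\
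&\xrightarrow{\ \partial\ }BP_{2k-1}\big((X_m)_{hC_2}\big)\to BP_{2k-1}Y_m\to0.
\end{split}
\end{equation}
We first compute the terms coming from the homotopy orbits, and then bound the kernel of $\partial$.

\subsection{The homotopy orbits}\label{sec:orbits}
Let $R_m=BP_*BP\ip{m}$ be the $BP$-homology of the underlying spectrum of $X_m$, with $C_2$ acting through $X_m$.

\begin{lemma}\label{lem:permutation}
There are classes $x_i\in BP_*BP$ of degree $2(2^i-1)$ such that, for every $m\ge0$,
\[R_m=\Z[x_1,\gamma x_1,\ldots,x_m,\gamma x_m,\ x_{m+1},x_{m+2},\ldots],\]
with $\gamma x_j=x_j$ in $R_m$ for $j>m$.
\end{lemma}
\begin{proof}
Let $\gamma$ act on $BP_*BP=\Z[v_i,t_i:i\ge1]$ through the second copy of $BP$. This is a ring involution which fixes $v_i=\eta_L(v_i)$ and negates $w_i=\eta_R(v_i)$. Write $\equiv$ for congruence modulo decomposables. The standard formula for the right unit \cite[Appendix A2]{Rav} gives
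\[w_i\equiv v_i+2t_i,\]
after rescaling $t_i$ by a unit if necessary. Applying $\gamma$ yields $v_i+2\gamma t_i\equiv-v_i-2t_i$. The module of indecomposables is torsion free, so
\[\gamma t_i\equiv-v_i-t_i\qquad\text{and}\qquad w_i\equiv t_i-\gamma t_i.\]
The first congruence shows that $BP_*BP=\Z[t_i,\gamma t_i:i\ge1]$. In particular, the decomposables have a basis of monomials permuted by $\gamma$.

In a permutation module over $\Z$, every element negated by $\gamma$ has the form $c-\gamma c$. Hence $w_i-(t_i-\gamma t_i)=c_i-\gamma c_i$ for some decomposable $c_i$. Setting $x_i=t_i+c_i$, we obtain
\[BP_*BP=\Z[x_i,\gamma x_i:i\ge1],\qquad w_i=x_i-\gamma x_i.\]
The $w_j$ form a regular sequence, so $R_m=BP_*BP/(w_j:j>m)$.
\end{proof}

Thus $\gamma$ permutes the monomial basis of $R_m$. The \emph{fixed monomials} are the monomials in
\begin{equation}\label{eq:fixed}
x_1\gamma x_1,\ \ldots,\ x_m\gamma x_m,\ x_{m+1},\ x_{m+2},\ \ldots.
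\end{equation}

\begin{proposition}\label{prop:orbits}
The even part of $BP_*((X_m)_{hC_2})$ is the module of coinvariants $(R_m)_{C_2}$, which is torsion free. The group $BP_{2k-1}((X_m)_{hC_2})$ has order $2^N$, where $N$ is the number of fixed monomials of degree less than $2k$.
\end{proposition}
\begin{proof}
Consider the homotopy orbit spectral sequence
\[E^2_{p,q}=H_p\big(C_2;(R_m)_q\big)\implies BP_{p+q}\big((X_m)_{hC_2}\big).\]
It is concentrated in even $q$. A free orbit of monomials contributes a $\Z$ at $p=0$. A fixed monomial contributes a $\Z$ at $p=0$ and a $\Z/2$ at each odd $p$. So the part in even total degree is torsion free and lies on the line $p=0$, while the part in odd total degree is torsion. No differential can leave the former, and none can map the latter to it nontrivially. The spectral sequence collapses, and both claims follow.
\end{proof}

\subsection{The bottom cohomology class}
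Let $\iota:Y_m\to H$ be the map on fixed points induced by $X_m\to\HF$. It factors through $H\Z$. Define
\[D_m=\F_2[\zeta_1^{2^{m+1}},\zeta_2^{2^m},\ldots,\zeta_m^4,\ \zeta_{m+1}^2,\zeta_{m+2}^2,\ldots]\subseteq BP_*H.\]

\begin{proposition}\label{prop:steenrod}
The image of $\iota_*:BP_*Y_m\to BP_*H$ is contained in $D_m$.
\end{proposition}
\begin{proof}
Write $\iota$ also for the corresponding map $BP_\R^{C_2}\to H$, and let $I\subseteq\cA_*$ be its image in mod $2$ homology. We first show that $I$ vanishes in positive degrees.

Since $\iota$ is the only nonzero class in $H^0(BP_\R^{C_2})$, it agrees with the map $BP_\R^{C_2}\to\Phi BP_\R\simeq H$. Applying \eqref{eq:isotropy} to $BP_\R\to\HF$ therefore gives a map of cofiber sequences
\[
\begin{tikzcd}
(BP_\R)_{hC_2}\arrow[r]\arrow[d]&BP_\R^{C_2}\arrow[r,"\iota"]\arrow[d,"\iota"]&H\arrow[d,"\beta"]\\
(\HF)_{hC_2}\arrow[r]&H\arrow[r,"\alpha"]&\Phi\HF
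\end{tikzcd}
\]
in which $\alpha$ and $\beta$ are ring maps. They induce ring maps
\[\alpha_*,\beta_*:\cA_*\to H_*\Phi\HF\cong\cA_*[\theta]\]
which agree on $I$.

Suppose that $I$ has a nonzero element of positive degree, and choose one of least degree. As $I$ is a subcomodule of $\cA_*$, this element is primitive in the Hopf algebra $\cA_*$, and so it is $\xi_1^{2^r}$ for some $r\ge0$. Then $(\alpha_*\xi_1-\beta_*\xi_1)^{2^r}=0$. Since $\cA_*[\theta]$ is a domain, $\beta_*\xi_1=\alpha_*\xi_1$.

By exactness in the bottom row, $\beta_*\xi_1$ has zero boundary in $H_0((\HF)_{hC_2})$. The left vertical map is an isomorphism on $H_0=\F_2$, so $\xi_1$ has zero boundary in the top row. Hence $\xi_1\in I$. This is impossible, because $\iota$ factors through $H\Z$ and $H_1(H\Z)=0$.

Dually, $Sq^k\iota=0$ in $H^*(BP_\R^{C_2})$ for all $k>0$. By Lemma \ref{lem:geometric}(3), the same holds in $H^*Y_m$ for $0<k<2^{m+1}$. Thus $\iota^*:\cA\to H^*Y_m$ factors through $\cA/\cA(Sq^1,Sq^2,\ldots,Sq^{2^m})=\cA/\!/\cA(m)$, and $\iota_*H_*Y_m$ lies in
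\[(\cA/\!/\cA(m))_*=\F_2[\zeta_1^{2^{m+1}},\zeta_2^{2^m},\ldots,\zeta_{m+1}^2,\zeta_{m+2},\ldots].\]
The intersection of this ring with the subring of squares $BP_*H$ is $D_m$.
\end{proof}

\begin{corollary}\label{cor:even}
For every $m\ge0$, the sequence
\[0\to(R_m)_{C_2}\to BP_{\mathrm{even}}Y_m\xrightarrow{\ \iota_*\ }D_m\]
is exact, and $BP_{\mathrm{even}}Y_m$ is torsion free. In \eqref{eq:five}, the kernel of $\partial$ is isomorphic to $\iota_*BP_{2k}Y_m$.
\end{corollary}
\begin{proof}
By naturality, the composite $Y_m\to\Phi X_m\to\Phi\HF$ is $\alpha\circ\iota$. Its second map is split injective by Lemma \ref{lem:geometric}(2). So is $\alpha$, being the unit of a nonzero $H$-algebra. Hence $\iota_*$ and $BP_*Y_m\to BP_*\Phi X_m$ have the same kernel, and therefore isomorphic images. The exact sequence and the last claim now follow from \eqref{eq:five} and Propositions \ref{prop:orbits} and \ref{prop:steenrod}.

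The map $\iota_*$ factors through the torsion-free group $BP_*H\Z$. A torsion class of even degree thus lies in $(R_m)_{C_2}$, and so is zero.
\end{proof}

\subsection{The case $m\le2$}
For a finite $2$-group $A$, write $\ell(A)=\log_2|A|$. Put $d_i=2^i-1$ and $U_m=\prod_{i>m}(1-z^{d_i})^{-1}$. Proposition \ref{prop:orbits} with \eqref{eq:fixed}, Lemma \ref{lem:geometric}(1), and the definition of $D_m$ give, respectively,
\begin{align*}
a_m&:=\sum_k\ell\big(BP_{2k-1}((X_m)_{hC_2})\big)z^k=\frac{z\,U_m}{(1-z)\prod_{i=1}^m(1-z^{2d_i})},\\
b_m&:=\sum_k\ell\big(BP_{2k}\Phi X_m\big)z^k=\frac{U_m}{(1-z^{2^m})\prod_{i=1}^m(1-z^{d_i})},\\
c_m&:=\sum_k\ell\big((D_m)_{2k}\big)z^k=\frac{U_m}{\prod_{i=1}^m(1-z^{2^{m+1-i}d_i})}.
\end{align*}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By \eqref{eq:five} and Corollary \ref{cor:even}, we have the coefficientwise inequality
\begin{equation}\label{eq:bound}
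\sum_k\ell(BP_{2k-1}Y_m)z^k=a_m-b_m+\sum_k\ell(\iota_*BP_{2k}Y_m)z^k\le a_m-b_m+c_m.
\end{equation}
For $m\le2$, the three series divided by $U_m$ have the following numerators over a common denominator.
\[
\begin{array}{c|c|ccc}
m&\text{denominator}&a_m/U_m&b_m/U_m&c_m/U_m\\\hline
0&1-z&z&1&1-z\\
1&(1-z)(1-z^2)&z&1&1-z\\
2&(1-z)(1-z^4)(1-z^6)&z+z^3&1+z^3&1-z
\end{array}
\]
In each row $a_m-b_m+c_m=0$, so $BP_*Y_m$ vanishes in odd degrees. It is torsion free by Corollary \ref{cor:even}.
\end{proof}

\subsection{The case $m>2$}
Here we need only \eqref{eq:five} and Proposition \ref{prop:orbits}.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Take $k=5$ in \eqref{eq:five}. The fixed monomials of degree less than $10$ are $1$, $x_1\gamma x_1$, and $(x_1\gamma x_1)^2$, so the target of $\partial$ has order $8$. Since $2^{m+1}>10$, the source of $\partial$ is
\[BP_{10}\Phi X_m=BP_{10}H=\F_2\{\zeta_1^{10},\zeta_1^4\zeta_2^2\},\]
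which has order $4$. The cokernel $BP_9Y_m$ is therefore finite and nonzero.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The $BP$-homology of $tmf_0(3)$}\label{sec:tmf}

For $r\in R_m$, let $\overline r$ denote its image in $BP_*H=R_0/2=\F_2[x_1,x_2,\ldots]$.

\begin{proposition}\label{prop:image}
For $m\le2$, the restriction $\res:BP_*Y_m\to R_m$ is injective with image
\[\{r\in R_m^{C_2}:\overline r\in D_m\}.\]
\end{proposition}
\begin{proof}
We have $\overline{\res y}=\iota_*y$, so the image lies in the stated set. On the subgroup $\ker\iota_*=(R_m)_{C_2}$, restriction is the norm $1+\gamma$. The norm is injective on the coinvariants of a permutation module, so $\res$ is injective. We also see that its image contains $(1+\gamma)R_m$.

Both sides of \eqref{eq:bound} vanish for $m\le2$, so $\iota_*$ maps onto $D_m$. It remains to show that an invariant class $r$ with $\overline r=0$ lies in $(1+\gamma)R_m$. The fixed monomials form an $\F_2$-basis of $R_m^{C_2}/(1+\gamma)R_m$. Reduction sends $x_i\gamma x_i$ to $x_i^2$, and hence sends distinct fixed monomials to distinct monomials. It is therefore injective on this quotient.
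\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tmf}]
By Hill--Meier \cite{HM}, the $C_2$-spectrum $tmf_1(3)$ is a form of $BP_\R\ip{2}$, with fixed points $tmf_0(3)$. Restriction is induced by a map of ring spectra, so it is a map of comodule algebras. Now apply Proposition \ref{prop:image} with $m=2$.
\end{proof}

\end{document}
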